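\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\calP}{\mathcal P}
\newcommand{\calF}{\mathcal F}
\newcommand{\calE}{\mathcal E}
\newcommand{\ext}{\operatorname{ext}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Boundaries of weighted Pascal graphs by corner cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Gnedin's theorem that the probability of the first head embeds the boundary of any weighted Pascal graph in the unit interval. It rests on the fact that a chord of a broken line is no steeper than the steepest segment. The description of the boundary for inhomogeneous Bernoulli trials is simplified as well.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
By de Finetti's theorem, an ergodic exchangeable sequence of coin tosses is identified by one number, the chance that the first toss is a head. Exchangeability makes all orders of a given collection of heads and tails equally likely. One may ask instead that the likelihood of an order be proportional to a product of weights attached to its steps. Gnedin showed that the same number still identifies the ergodic processes, whatever the weights. More precisely, the limits of conditional laws along lattice paths form a compact set, which contains the ergodic laws and is mapped homeomorphically into $[0,1]$ by this number \cite[Proposition 2]{G}. The principal application is the classification of ergodic laws for inhomogeneous Bernoulli trials \cite[Propositions 7 and 8]{G}. We give simpler proofs of both results, with no additional hypotheses.

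The proof of the general theorem in \cite{G} has three parts. A coupling of time-reversed chains orders the limit laws stochastically, the probability of the first head is strictly increasing in this order, and compactness is obtained by splicing infinitely many paths. The last two parts are only indicated there. Our proof needs neither the coupling nor the order. We plot the conditional probability of an event against that of the first head, and observe that each of the resulting broken lines is inscribed in the preceding one. This gives a Lipschitz bound, and with it the homeomorphism. For compactness we write down a single explicit path.

For the Bernoulli trials, the longest argument in \cite{G} shows that a discrete list of ergodic laws is complete, by means of the order and estimates of symmetric functions. We replace it by an exchange of two trials and the Borel--Cantelli lemma. The same device handles the Stirling triangles of the second kind \cite[Proposition 10]{G}. The other examples of \cite{G} are not revisited. Beyond basic measure theory we use only the martingale convergence theorems; the references serve for attribution.

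\section{Pascal graphs with weights}

\noindent
Let $\xi_0,\xi_1,\ldots\in\{0,1\}$ be the outcomes of the trials, with $1$ standing for a head. Put $H_n=\xi_0+\dots+\xi_{n-1}$ and $T_n=n-H_n$. We identify a sequence of outcomes with its head counts, so a \emph{path} is a sequence $(h_n)$ with $h_0=0$ and $h_{n+1}-h_n\in\{0,1\}$. Let $\calF_n$ be the algebra generated by the first $n$ trials, and call its elements \emph{cylinders}. Weak convergence of laws means convergence on every cylinder. In this topology the set of all laws is compact and metrizable.

A step made at time $n$ from height $h$ has weight $w_1(n,h)>0$ if it is a head, and $w_0(n,h)>0$ if it is a tail. Weights multiply along finite paths. Let $Q_{n,h}$ be the probability on $\calF_n$ that is carried by the $n$-step paths with $h$ heads and is proportional to their weights. We study the convex set $\calP$ of laws under which the probability of a finite path is its weight times a function of its endpoint. Since weights multiply, $P\in\calP$ is equivalent to
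\begin{equation}\label{cond}
P(A\mid H_n,H_{n+1},\ldots)=Q_{n,H_n}(A),\qquad A\in\calF_n,\ n\geq 0.
\end{equation}

A path $(h_n)$ is \emph{regular}, and \emph{induces} the law $P$, if $Q_{n,h_n}(A)\to P(A)$ for every cylinder $A$. As in \cite{G}, $\ext^\circ\calP$ denotes the set of induced laws and $\ext\calP$ the set of extreme points of $\calP$. A law is \emph{ergodic} if it is trivial on the tail sigma-algebra of $(H_n)$. The next lemma is standard, and we prove it for completeness.

\begin{lemma}\label{erg}
A law $P\in\calP$ is extreme if and only if it is ergodic, and then $P$-almost every path induces $P$. In particular, $\ext\calP\subset\ext^\circ\calP$.
\end{lemma}

\begin{proof}
By \eqref{cond}, conditioning on a tail event of positive probability does not lead out of $\calP$. Hence extreme laws are ergodic. If $P$ is ergodic, reverse martingale convergence in \eqref{cond} gives $Q_{n,H_n}(A)\to P(A)$ almost surely, for each of the countably many cylinders. If moreover $P=(P'+P'')/2$ with $P',P''\in\calP$, this convergence holds $P'$-almost surely too. Taking $P'$-expectations gives $P'(A)=P(A)$.
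\end{proof}

\section{The first head as a coordinate}

\noindent
Put $\pi(P)=P(H_1=1)$, and define the \emph{nodes} of level $n\geq1$ by
\[
x_{n,h}=Q_{n,h}(H_1=1),\qquad 0\leq h\leq n.
\]
Conditioning on the last step gives
\begin{equation}\label{last}
Q_{n+1,h}(A)=\lambda\, Q_{n,h-1}(A)+(1-\lambda)\,Q_{n,h}(A),\qquad A\in\calF_n,
\end{equation}
where $\lambda=Q_{n+1,h}(\xi_n=1)$ does not depend on $A$. We have $0<\lambda<1$ for $1\leq h\leq n$. For $h=0$ and $h=n+1$ the undefined term has coefficient zero and is omitted. Take $A=\{H_1=1\}$. Starting from $x_{1,0}=0$, $x_{1,1}=1$, induction shows that the nodes increase and interlace:
\begin{equation}\label{inter}
0=x_{n,0}<x_{n,1}<\dots<x_{n,n}=1,\qquad x_{n+1,h}\leq x_{n,h}\leq x_{n+1,h+1}.
\end{equation}

\begin{lemma}\label{lip}
For every $A\in\calF_m$, $m\geq 1$, there is a constant $C_A$ such that
\[
|Q_{n,h}(A)-Q_{n,k}(A)|\leq C_A\,|x_{n,h}-x_{n,k}|,\qquad n\geq m,\ 0\leq h,k\leq n.
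\]
\end{lemma}

\begin{proof}
For $n\geq m$, join the points $(x_{n,h},Q_{n,h}(A))$, $h=0,\dots,n$, by a broken line. By \eqref{last}, applied to both coordinates, the vertices of the $(n+1)$th line lie on the $n$th. A chord is no steeper than the steepest segment, so the largest absolute slope does not increase with $n$. Let $C_A$ be its value for $n=m$, which is finite by \eqref{inter}.
\end{proof}

\begin{theorem}[Gnedin]\label{main}
For arbitrary positive weights, $\ext^\circ\calP$ is weakly compact and $\pi$ maps it homeomorphically onto a subset of $[0,1]$.
\end{theorem}

\begin{proof}
Passing to the limit in Lemma \ref{lip} along two regular paths, we get
\[
|P(A)-P'(A)|\leq C_A\,|\pi(P)-\pi(P')|,\qquad P,P'\in\ext^\circ\calP.
\]
So the continuous map $\pi$ is injective on $\ext^\circ\calP$ and has a continuous inverse.

It remains to show that $\ext^\circ\calP$ is closed. Let $P_j\in\ext^\circ\calP$ converge to $P$, and put $x=\pi(P)$. Let $h_n$ be the number of midpoints
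\[
y_{n,h}=\tfrac12(x_{n,h}+x_{n,h+1}),\qquad 0\leq h<n,
\]
that are smaller than $x$. Then $x_{n,h_n}$ is a node of level $n$ nearest to $x$. By \eqref{inter} we have $y_{n+1,h}\leq y_{n,h}\leq y_{n+1,h+1}$, hence $h_{n+1}-h_n\in\{0,1\}$ and $(h_n)$ is a path.

If $(k_n)$ induces $P_j$, then $|x_{n,h_n}-x_{n,k_n}|\leq2|x-x_{n,k_n}|$ by the choice of $h_n$. Lemma \ref{lip} therefore gives, for every cylinder $A$,
\[
\limsup_{n\to\infty}|Q_{n,h_n}(A)-P_j(A)|\leq 2C_A\,|x-\pi(P_j)|.
\]
Letting $j\to\infty$, we see that $(h_n)$ induces $P$.
\end{proof}

By Lemma \ref{erg}, $\pi$ identifies $\ext\calP$ with a set $\calE\subset[0,1]$.

Gnedin and Pitman \cite[Section 3]{GP} used \eqref{last} to prove monotonicity in $h$. The passage from a broken line to an inscribed one is called corner cutting, and the slope bound is familiar in that subject; see de Boor \cite{dB}. The distance $|x_{n,h}-x_{n,k}|$ is an instance of Vershik's intrinsic metric \cite{V}, as computed for monotone chains by Janvresse, Laurent and de la Rue \cite{JLR}. Lemma \ref{lip} could also be deduced from their ordered couplings. What we add is the reading of \eqref{last} as corner cutting, and the path of nearest nodes.

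The same picture gives two complements, which are not needed below.

\medskip\noindent
\textbf{1.} For $A=\{H_m\geq k\}$ the $m$th broken line is nondecreasing, hence so are the later ones. Thus on $\ext^\circ\calP$ the inequality $\pi(P)>\pi(P')$ implies $P(H_m\geq k)\geq P'(H_m\geq k)$ for all $m,k$. This recovers the total stochastic order of \cite{G}.

\medskip\noindent
\textbf{2.} Let $f_n$ be the function whose graph is the $n$th broken line, so that $f_{n+1}$ is the piecewise linear interpolant of $f_n$ at the nodes of level $n+1$. The $f_n$ converge uniformly, a special case of \cite{dB}. Indeed, if $f_m$ is convex, its iterated interpolants are convex, increase with $n$, and are uniformly bounded and uniformly Lipschitz. The general case follows by writing $f_m$ as a difference of two convex piecewise linear functions. Since $Q_{n,h}(A)=f_n(x_{n,h})$, a path $(h_n)$ is regular if and only if $x_{n,h_n}$ converges. The paths of nearest nodes then show that
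\[
\pi(\ext^\circ\calP)=\{x\in[0,1]:\ \min\nolimits_h|x-x_{n,h}|\to0\}.
\]

\section{Stirling triangles}

\noindent
Call two paths equivalent if their head counts eventually coincide. Each \emph{class} of equivalent paths is countable and is a tail event, and every tail event is a union of classes. By \eqref{cond}, the masses of two equivalent paths are in the ratio of their weights up to any time after they have merged. So a class carries a law from $\calP$ exactly when these relative weights are summable, and that law is unique and ergodic. For the classes $\{\lim H_n=m\}$ and $\{\lim T_n=m\}$ we denote it, when it exists, by $P^{m,\infty}$ and $P^{\infty,m}$. The \emph{trivial} laws $P^{0,\infty}$ (all tails) and $P^{\infty,0}$ (all heads) always exist.

We consider Kerov's generalized Stirling weights (see \cite[Section 5]{G})
\[
w_1(n,h)=1,\qquad w_0(n,h)=a_n+b_h>0,
\]
with $a_n,b_h\geq0$. If $\theta<\infty$ exceeds every $b_h$, let $P_\theta$ be the Markov law under which a head at time $n$ and height $h$ has probability $(\theta-b_h)/(\theta+a_n)$. The probability of an $n$-step path with $h$ heads is its weight times
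\[
\prod_{j<h}(\theta-b_j)\Big/\prod_{j<n}(\theta+a_j)>0,
\]
so $P_\theta\in\calP$. We also put $P_\infty=P^{\infty,0}$.

In \cite{G}, ergodicity of $P_\theta$ is derived from Mineka's criterion \cite{M}, separately for the triangles of the first and second kind. The classical coupling of independent copies (see \cite{Li}) gives it directly, for both kinds at once.

\begin{lemma}\label{atoms}
If $\theta<\infty$ and $P_\theta$ has no atoms, then $P_\theta$ is ergodic.
\end{lemma}

\begin{proof}
Put $g(h)=\sum_{j<h}(\theta-b_j)^{-1}$. The conditional mean of $g(H_{n+1})-g(H_n)$ is $1/(\theta+a_n)$, whatever the past. Start independent copies $H,H'$ of the chain at time $m$ from heights $h+1$ and $h$, where $h<m$. They cannot cross without meeting. So $g(H_n)-g(H'_n)$, stopped when they meet, is a nonnegative martingale, and it converges. Before they meet, it jumps by at least $1/\theta$ whenever the two outcomes differ. Hence almost surely either the copies meet, or their outcomes agree from some time on. The second event has probability zero, because given $H$ it leaves only countably many possibilities for $H'$.

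Letting the copies move together after they meet, we find that for a tail event $B$ the probability $P_\theta(B\mid H_m=h)$ does not depend on $h$. By the Markov property $B$ is independent of every $\calF_m$, hence of itself.
\end{proof}

\subsection{Triangles of the first kind}
Let $b_h\equiv0$ and $a_n>0$. Under $P_\theta$ the trials are independent, with head probabilities $\theta/(\theta+a_n)$. Put $P_0=P^{0,\infty}$. The boundary depends on whether
\begin{equation}\label{div}
\sum_n\frac{a_n}{(1+a_n)^2}=\infty,\quad\text{or equivalently}\quad \sum_n\min(a_n,1/a_n)=\infty.
\end{equation}
This dichotomy was announced by Pitman \cite{P} and worked out in \cite{G}. For other treatments of the criterion see \cite{La,BCRT}. The same condition and the same laws occur for the reversible exclusion process, in the work of Liggett and Jung; see \cite{J}.

\subsubsection{Continuous boundary}

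\begin{proposition}
Under condition \eqref{div}, the extreme laws are exactly the $P_\theta$ with $0\leq\theta\leq\infty$, and $\calE=[0,1]$.
\end{proposition}

\begin{proof}
Fix $0<\theta<\infty$. The less likely outcome of trial $n$ has probability $\min(\theta,a_n)/(\theta+a_n)$, which is at least a positive constant times $\min(a_n,1/a_n)$. By \eqref{div} these probabilities have infinite sum, so every path has mass zero. By Lemmas \ref{atoms} and \ref{erg}, $P_\theta$ is extreme, as are $P_0$ and $P_\infty$. The values $\pi(P_\theta)=\theta/(\theta+a_0)$ fill $[0,1]$, so Theorem \ref{main} leaves room for no other extreme law.
\end{proof}

\subsubsection{Discrete boundary}
Suppose that \eqref{div} fails. With $L=\{n:a_n\geq1\}$ and $M=\{n:a_n<1\}$, this means that
\[
\sum_{n\in L}1/a_n<\infty,\qquad \sum_{n\in M}a_n<\infty.
\]
Let $\Omega^*$ be the set of paths with finitely many heads at times in $L$ and finitely many tails at times in $M$. Since the two series converge, every such path is an atom of $P_1$. On $\Omega^*$ define
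\[
Z=\sum_{n\in L}\xi_n-\sum_{n\in M}(1-\xi_n),
\]
and let $R$ be the range of $Z$. For large $n$ we have $H_n=\#\{i\in M:i<n\}+Z$. So for $z\in R$ the set $\{Z=z\}$ is a class, and it carries the extreme law $P^*_z=P_1(\,\cdot\mid Z=z)$.

\begin{proposition}
If \eqref{div} fails, the extreme laws are exactly the $P_z^*$, $z\in R$, and the two trivial laws.
\end{proposition}

\begin{proof}
Let $P\in\calP$ and $i\neq n$. In a finite path with $\xi_i=1$ and $\xi_n=0$, exchanging these two outcomes keeps the endpoint and multiplies the weight by $a_i/a_n$. Hence
\begin{equation}\label{swap}
P(\xi_i=0,\ \xi_n=1)=\frac{a_i}{a_n}\,P(\xi_i=1,\ \xi_n=0)\leq\frac{a_i}{a_n}.
\end{equation}
The bound is summable over $n\in L$ for each $i$, and over $i\in M$ for each $n$. By the Borel--Cantelli lemma, almost every path that has both a tail and a head lies in $\Omega^*$. An ergodic $P$ is therefore either trivial or carried by one class $\{Z=z\}$, and in the latter case it equals $P_z^*$.
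\end{proof}

Summing \eqref{swap} with $i=0$, and then with $n=0$, also gives
\[
z\,(1-\pi(P_z^*))\leq a_0\sum_{n\in L}\frac1{a_n},\qquad -z\,\pi(P_z^*)\leq\frac1{a_0}\sum_{i\in M}a_i.
\]
Thus $\calE$ accumulates at $1$ exactly when $L$ is infinite, at $0$ exactly when $M$ is infinite, and nowhere else.

\subsection{Triangles of the second kind}
Let $a_n\equiv0$ and $b_h>0$. Call $m\geq 0$ a \emph{record} if $b_m>b_h$ for all $h<m$, and put
\[
\Theta=\{\theta\in(0,\infty]:\ \theta>b_h\text{ for all }h\}.
\]

\begin{proposition}
The extreme laws are the $P^{m,\infty}$ with $m$ a record, together with
\begin{itemize}
\item[(i)] the $P^{\infty,m}$, $m\geq0$, if $\sum_hb_h<\infty$;
\item[(ii)] the $P_\theta$, $\theta\in\Theta$, if $\sum_hb_h=\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\eta_h$ be the number of tails tossed at height $h$. On the class $\{\lim H_n=m\}$ the relative weights are $\prod_{h<m}(b_h/b_m)^{\eta_h}$. They are summable exactly when $m$ is a record.

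Under any other extreme law $P$ we have $H_n\to\infty$ almost surely. In a path stopped at its $(h+1)$th head, moving one tail from height $0$ to height $h$ keeps the endpoint and multiplies the weight by $b_h/b_0$. This is a bijection from the stopped paths with $\eta_0\geq1$ to those with $\eta_h\geq1$. Hence
\begin{equation}\label{move}
P(\eta_h\geq1)=\frac{b_h}{b_0}\,P(\eta_0\geq 1)=\frac{b_h}{b_0}\,(1-\pi(P)).
\end{equation}

In case (i), \eqref{move} and the Borel--Cantelli lemma give $\lim T_n<\infty$, so $P=P^{\infty,m}$ for some $m$. All these laws exist, because the weights $\prod_hb_h^{\eta_h}$ on $\{\lim T_n=m\}$ sum to at most $(\sum_hb_h)^m$.

In case (ii), for finite $\theta\in\Theta$ the $\eta_h$ are independent and geometric under $P_\theta$, so no path has mass above $\prod_h(1-b_h/\theta)=0$. By Lemma \ref{atoms}, $P_\theta$ is extreme, as is $P_\infty$. Now let $P$ be as in \eqref{move}. Since $H_n\to\infty$, \eqref{cond} gives positive probability to an initial run of $h+1$ heads, so $P(\eta_h\geq1)<1$. Hence $\theta=b_0/(1-\pi(P))$ belongs to $\Theta$. For this value $\pi(P_\theta)=\pi(P)$, and Theorem \ref{main} gives $P=P_\theta$.
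\end{proof}

\noindent
\textbf{Remark.} If $\sup_hb_h$ is finite and not attained, it belongs to $\Theta$. The corresponding law should be added to the list in \cite[Proposition 10]{G}.

\begin{thebibliography}{99}

\bibitem{BCRT} R.~F. Barber, E.~J. Cand\`es, A. Ramdas and R.~J. Tibshirani, De Finetti's theorem and related results for infinite weighted exchangeable sequences, \emph{Bernoulli} 30 (2024), 3004--3028.

\bibitem{dB} C. de Boor, Cutting corners always works, \emph{Comput. Aided Geom. Design} 4 (1987), 125--131.

\bibitem{G} A. Gnedin, Boundaries from inhomogeneous Bernoulli trials, arXiv:0909.4933.

\bibitem{GP} A. Gnedin and J. Pitman, Exchangeable Gibbs partitions and Stirling triangles, arXiv:math/0412494.

\bibitem{JLR} \'E. Janvresse, S. Laurent and T. de la Rue, Standardness of monotonic Markov filtrations, arXiv:1501.02166.

\bibitem{J} P. Jung, Extremal reversible measures for the exclusion process, arXiv:math/0309235.

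\bibitem{La} S.~L. Lauritzen, \emph{Extremal Families and Systems of Sufficient Statistics}, Lecture Notes in Statistics 49, Springer, 1988.

\bibitem{Li} T. Lindvall, \emph{Lectures on the Coupling Method}, Wiley, 1992.

\bibitem{M} J. Mineka, A criterion for tail events for sums of independent random variables, \emph{Z. Wahrsch. Verw. Gebiete} 25 (1973), 163--170.

\bibitem{P} J. Pitman, An extension of de Finetti's theorem, \emph{Adv. Appl. Probab.} 10 (1978), 268--270.

\bibitem{V} A. Vershik, Intrinsic metric on graded graphs, standardness, and invariant measures, arXiv:1312.7239.

\end{thebibliography}
\end{document}
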